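\documentclass[a4paper]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Li}{\mathrm{Li}}
\newcommand{\pl}{\mathrm{pl}}

\title[A threshold for Rademacher's conjecture]{A sharp threshold for Rademacher's conjecture on partial fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Rademacher conjectured that the partial fraction coefficients of the truncated
partition generating function converge to those of the infinite product.
Drmota and Gerhold, and independently O'Sullivan, showed that they diverge.
We decide the question for products $\prod_j(1-q^j)^{-b_j}$ whose parts have a
regularly varying counting function, of any index~$\alpha>0$ other than one
critical value $\alpha_c\approx1.35$. Above~$\alpha_c$ the conjecture is true,
and below~$\alpha_c$ the coefficients grow exponentially in the number of factors.
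This holds at $q=1$, and at the primitive $k$th roots of unity if the parts are
equidistributed modulo~$k$. Thus the conjecture fails for partitions into
primes or powers, but holds for plane partitions at every root of unity.
For plane partitions we also show that each Sylvester wave equals the
corresponding term of the Hardy--Ramanujan expansion up to a bounded error.
\end{abstract}

\maketitle

\section{introduction}

From his exact formula for the partition function, Rademacher~\cite{Ra73}
obtained a principal part of $\prod_{j\geq1}(1-q^j)^{-1}$ at each root of unity.
He conjectured that its coefficients are the limits of the partial fraction
coefficients of $\prod_{j\leq N}(1-q^j)^{-1}$. After computations of Sills and
Zeilberger~\cite{SiZe13} had made this doubtful, the conjecture was disproved by
Drmota and Gerhold~\cite{DrGe14} and by O'Sullivan~\cite{oS16}. The coefficients
at $q=1$ oscillate, with an amplitude of roughly $1.07^N$.
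O'Sullivan~\cite{oS20} later found full asymptotic expansions at all roots of unity.

These papers deal with one product. They leave open whether the principle behind
the conjecture, that limit and partial fraction decomposition commute, is wrong for
partition generating functions in general. We show that it is right as soon as
the parts are sufficiently dense, and we locate the transition.

Let $b_1,b_2,\dots$ be non-negative integers, and put $B(x)=\sum_{j\leq x}b_j$.
We say that these weights have \emph{index} $\alpha>0$ if $B(ux)/B(x)\to u^\alpha$
as $x\to\infty$, for each $u>0$. They are \emph{equidistributed modulo}~$k$ if
\[
  \sum_{j\leq x,\ j\equiv a \bmod k} b_j \sim \frac{B(x)}{k}\qquad\text{for every } a.
\]
For $k=1$ this is no restriction. Define $C_{h,k,l}(N)$ by
\[
  F_N(q):=\prod_{j=1}^N\frac{1}{(1-q^j)^{b_j}}
  =\sum_{k=1}^N\sum_{\substack{0\leq h<k\\ \gcd(h,k)=1}}\sum_{l\geq1}
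  \frac{C_{h,k,l}(N)}{(q-e^{2\pi ih/k})^l},
\]
and write $F=F_\infty$ for the infinite product, where $|q|<1$.
Throughout, $\xi=e^{2\pi ih/k}$ is a fixed primitive $k$th root of unity.

The candidate for the limit is the following. For $\alpha>1$, call an angle
$\theta\in(0,\pi/2)$ \emph{admissible} if $\pi/2<\alpha\theta<3\pi/2$, and consider the sector
\[
  \Delta=\{\xi e^{-t}:\ 0<|t|<1,\ |\arg t|<\theta\}.
\]
If the weights are equidistributed modulo~$k$, then $F$ tends rapidly to zero along both
sides of~$\Delta$, and we set
\begin{equation}\label{eq:Cinf}
  C_{h,k,l}(\infty)=\frac1{2\pi i}\oint_{\partial\Delta}F(q)(q-\xi)^{l-1}dq .
\end{equation}
Rademacher's coefficients arise in the same way, with a Ford circle in place
of~$\partial\Delta$. The numbers~\eqref{eq:Cinf} do not depend on~$\theta$, and
Lemma~\ref{le:pp} below characterizes them as the coefficients of the principal part
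of~$F$ at~$\xi$.

To define the critical index, let $L(z)=-\log(1-e^{-z})$ and
\begin{equation}\label{eq:Phi}
  \Phi_\alpha(z)=\alpha\int_0^1u^{\alpha-1}L(zu)\,du,\qquad \Re z\geq0,\ z\neq0 .
\end{equation}
Then $\alpha_c$ is the infimum of all $\alpha>0$ such that $\Re\Phi_\alpha\leq0$ at some
point of the curve
\begin{equation}\label{eq:ridge}
  \mathcal R=\Big\{-\log\big(2\sin\tfrac\psi2\big)+\tfrac i2(5\pi-\psi):\ 0<\psi\leq\tfrac\pi3\Big\}.
\end{equation}

\begin{theorem}\label{thm:main}
We have $1<\alpha_c<3/2$. Suppose that the weights have index~$\alpha$ and are
equidistributed modulo~$k$, and let $l\geq1$.
\begin{itemize}
\item[(i)] If $\alpha>\alpha_c$, then there is $c>0$ such that
\[
  C_{h,k,l}(N)=C_{h,k,l}(\infty)+O\big(e^{-c\sqrt N}\big),\qquad N\to\infty .
\]
\item[(ii)] If $\alpha<\alpha_c$, then there are a number $\mu>0$ and an integer $d\geq2$,
both depending only on~$\alpha$, such that
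\[
  \max_{l\leq m<l+d}|C_{h,k,m}(N)|=\exp\Big((\mu+o(1))\frac{B(N)}k\Big),\qquad N\to\infty .
\]
\end{itemize}
\end{theorem}

Numerically, $\alpha_c\approx1.35$. We prove only the bounds stated in the theorem, and no
step of the proof needs a computer. Ordinary partitions have $\alpha=1$, and comparison
with the more precise result of~\cite{DrGe14} shows that $\mu\approx0.068$ for this index.
Part~(ii), with $k=1$, also refutes the analogous conjecture for partitions into primes, into
members of an arithmetic progression, or into parts of finitely many colors ($\alpha=1$), and for
partitions into $s$th powers ($\alpha=1/s$). Part~(i) confirms it, for all $h,k,l$, when
$b_j=\lfloor j^{\beta}\rfloor$ with $\beta\geq1/2$, and when $b_j$ is any non-constant
polynomial in~$j$.

The choice $b_j=j$ gives MacMahon's generating function of plane partitions,
\[
  M(q)=\sum_{n\geq0}\pl(n)q^n=\prod_{j\geq1}(1-q^j)^{-j}.
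\]
Here a second truncation is at least as natural. The counterpart of a partition with at
most~$N$ parts is a plane partition with at most~$N$ rows and~$N$ columns. These are
generated by (see~\cite[Chapter~11]{An76})
\[
  M_N(q)=\prod_{i,j=1}^N\frac1{1-q^{i+j-1}} .
\]
The partial fraction decomposition of~$M_N$ expresses $\pl(n)$, for $n\leq N$, as the
sum of the Sylvester waves
\[
  W_k(N,n)=-\sum_{\xi}\operatorname*{Res}_{q=\xi}M_N(q)q^{-n-1},\qquad 1\leq k<2N,
\]
where $\xi$ runs through the primitive $k$th roots of unity. Define $W_k(\infty,n)$ by
replacing each residue with $\frac1{2\pi i}\oint_{\partial\Delta}M(q)q^{-n-1}dq$.
For ordinary partitions, Szekeres~\cite[p.~108]{Sz51} speculated that the waves with $N=n$
approach the terms of the Hardy--Ramanujan--Rademacher series. O'Sullivan~\cite{oS18,oS20}
proved that they do not. For plane partitions, the predictions of Rademacher and of Szekeres
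are both correct.

\begin{theorem}\label{thm:plane}
\begin{itemize}
\item[(i)] For all $h,k,l$, the coefficient of $(q-\xi)^{-l}$ in the partial fraction
decomposition of~$M_N$ tends to the number~\eqref{eq:Cinf} formed with $F=M$.
\item[(ii)] For fixed~$k$, and uniformly for $0\leq n\leq N$,
\begin{equation}\label{eq:waves}
  W_k(N,n)=W_k(\infty,n)+O(1).
\end{equation}
Moreover, for fixed $K\geq1$ and $\varepsilon>0$, and with $\kappa=3(\zeta(3)/4)^{1/3}$,
\begin{equation}\label{eq:HR}
  \pl(n)=\sum_{k=1}^KW_k(\infty,n)
  +O\Big(\exp\Big(\Big(\frac{\kappa}{K+1}+\varepsilon\Big)n^{2/3}\Big)\Big).
\end{equation}
\end{itemize}
\end{theorem}

Recall that $\log\pl(n)\sim\kappa n^{2/3}$ by Wright's formula~\cite{Wr31}. Expansions of the
type~\eqref{eq:HR} are due to Almkvist~\cite{Al98}, and loops through the singular
point were used for them by Govindarajan and Prabhakar~\cite{GoPr13}. We
include~\eqref{eq:HR} only to identify the limit. The new assertion of part~(ii) is~\eqref{eq:waves}.

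We start, as Drmota and Gerhold do, from Cauchy's integral at distance of order $1/N$ from
the pole. The use of a reflection formula is also taken from their paper, and the scaling at
other roots of unity follows~\cite{oS20}. In Section~\ref{se:integrand} we find the
exponential order of the integrand, which is given by~$\Re\Phi_\alpha$. The question is then
whether one can walk from the segment $(0,2\pi i)$ to infinity while $\Re\Phi_\alpha$ stays
negative. Section~\ref{se:threshold} shows that this is possible for $\alpha>\alpha_c$, and
that $\mathcal R$ blocks the way for $\alpha<\alpha_c$. The two parts of
Theorem~\ref{thm:main} are deduced in Sections~\ref{se:conv} and~\ref{se:saddle}, and
Theorem~\ref{thm:plane} in Section~\ref{se:plane}. We end with some open questions.

\section{Asymptotics of the integrand}\label{se:integrand}

We write $\Phi=\Phi_\alpha$ and $z=x+iy=re^{i\theta}$. Put
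\[
  f_N(z)=F_N\big(\xi e^{-z/(kN)}\big),\qquad
  D=\mathbb C\setminus\big(\{0\}\cup\{iy:|y|\geq2\pi\}\big).
\]
A fraction with denominator at most~$N$ either equals $h/k$ or differs from it by at
least $1/(kN)$. Hence the origin is the only possible pole of~$f_N$ in the simply connected
domain $D\cup\{0\}$. The function
\[
  U(z)=-\alpha\int_0^1u^{\alpha-1}\log|1-e^{-zu}|\,du,\qquad z\neq0,
\]
equals $\Re\Phi$ for $x\geq0$, and it satisfies
\begin{equation}\label{eq:refl}
  U(\bar z)=U(z),\qquad U(-\bar z)=U(z)-\frac{\alpha}{\alpha+1}\,x .
\end{equation}
Expanding $L(z)=\sum_{m\geq1}e^{-mz}/m$ shows that, for $x>0$,
\begin{equation}\label{eq:A}
  \int_0^\infty u^{\alpha-1}L(zu)\,du=Az^{-\alpha},\qquad A=A(\alpha):=\Gamma(\alpha)\zeta(\alpha+1).
\end{equation}

\begin{lemma}\label{le:scal}
Let the weights have index~$\alpha$ and be equidistributed modulo~$k$.
\begin{itemize}
\item[(i)] We have $\frac{k}{B(N)}\log|f_N|\to U$ locally uniformly in~$D$, and
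$\frac k{B(N)}\log f_N\to\Phi$ locally uniformly in $\Re z>0$.
\item[(ii)] Let $\alpha>1$, and let $I$ be a compact set of admissible angles. There are
$c,R,\tau>0$ such that
\[
  |F_N(\xi e^{-t})|\leq\exp\big(-cB(1/|t|)\big)
  \quad\text{if } |\arg t|\in I \text{ and } \frac R{kN}\leq|t|\leq\tau .
\]
This includes $N=\infty$ (with $t\neq0$). The bound remains valid if $F_N(q)$ is multiplied by
$\prod_{j>N}(1-q^j)^{-b_j'}$, with any $0\leq b_j'\leq b_j$.
\end{itemize}
\end{lemma}

\begin{proof}
For a residue class $a$ modulo~$k$ and large~$X$, let $\nu_{a,X}$ be the measure with mass
$kb_j/B(X)$ at $j/X$, for each $j\equiv a$. By assumption, $\nu_{a,X}((0,u])\to u^\alpha$ as
$X\to\infty$. Potter's bounds for regularly varying functions \cite[Theorem~1.5.6]{BGT87},
together with $B(x)=0$ for $x<1$, give
\begin{equation}\label{eq:potter}
  \nu_{a,X}((0,u])=O\big(u^{\alpha/2}+u^{2\alpha}\big),
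\end{equation}
uniformly for $u>0$ and large~$X$. Therefore, for fixed~$R$,
\begin{equation}\label{eq:weak}
  \int_{(0,R]}g\,d\nu_{a,X}\to\alpha\int_0^Rg(u)u^{\alpha-1}du,
\end{equation}
uniformly over any family of functions~$g$ that are uniformly $O(1+|\log u|)$ and
equicontinuous on compact subsets of $(0,R]$.

For~(i), take $X=N$, $R=1$, and $g(u)=-\log|1-\xi^ae^{-zu/k}|$. Since
\begin{equation}\label{eq:cyc}
  \prod_{a\bmod k}\big(1-\xi^ae^{-zu/k}\big)=1-e^{-zu},
\end{equation}
none of the factors vanishes for $z\in D$ and $0<u\leq1$. Thus~\eqref{eq:weak} applies, and
summing over~$a$ gives~$U(z)$. If $\Re z>0$, the same argument works with principal
logarithms and without absolute values.

For~(ii), take $X=1/(k|t|)$ and the same~$g$, with $z=t/|t|$. The condition on~$N$ says
that $N\geq RX$. As $g$ decays exponentially, \eqref{eq:potter} shows that
$\int_{(R,\infty)}|g|\,d\nu_{a,X}$ is uniformly small for large~$R$. This controls all
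factors with $j>RX$, whichever of them are present. By \eqref{eq:A}, \eqref{eq:weak}
and~\eqref{eq:cyc}, the quantity $\frac k{B(X)}\log|F_N(\xi e^{-t})|$ is as close as we like
to $\alpha A\cos(\alpha\arg t)$, if first~$R$ and then~$X$ is large. This number is
negative and bounded away from zero, and $B(X)\sim k^{-\alpha}B(1/|t|)$.
\end{proof}

We need a second expression for~$\Phi$. Subtract from~\eqref{eq:A} the integral over
$u>1$, and turn its path $zu$ into the horizontal half-line starting at~$z$. This gives
\begin{equation}\label{eq:J}
  \Phi(z)=\alpha\big(Az^{-\alpha}-J(z)\big),\qquad
  J(z)=\frac1z\int_0^\infty\Big(1+\frac\sigma z\Big)^{\alpha-1}L(z+\sigma)\,d\sigma .
\end{equation}
Note that $|L(z+\sigma)|\leq L(x+\sigma)$. By dominated convergence, \eqref{eq:J} holds for
all $z\neq0$ with $x\geq0$. On this set, $\Phi$ is continuous, $\Phi(z)\to0$ as
$z\to\infty$, and, by~\eqref{eq:Phi}, $U(z)\to+\infty$ as $z\to0$. Finally,
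\begin{equation}\label{eq:ode}
  z\Phi'=\alpha(L-\Phi),\qquad zJ'=-L-\alpha J .
\end{equation}
In particular, $\Phi$ and~$J$ continue analytically across the imaginary axis, except at the
points of $2\pi i\mathbb Z$.

\section{The critical index}\label{se:threshold}

In this section $z$ lies in the quadrant $Q=\{z\neq0:x\geq0,\ y\geq0\}$, and $\rho=e^{-x}$.
The sign of~$U$ is that of
\begin{equation}\label{eq:G}
  G(z):=\frac{r^\alpha}{\alpha}U(z)=\int_0^rs^{\alpha-1}\Re L(se^{i\theta})\,ds=A\cos\alpha\theta+T(z),
\end{equation}
where $T(z)=-r^\alpha\Re J(z)$.

On the ray of angle $\theta\in(0,\pi/2]$, the sign of $\Re L$ is that of
$2e^{y\cot\theta}\cos y-1$. The function $2e^{y\cot\theta}\cos y$ is strictly log-concave
on every interval where $\cos y>0$, and it exceeds~$1$ where $\cos y>1/2$. Hence the zeros
$w_1(\theta),w_2(\theta),\dots$ of $\Re L$ on the ray are simple and depend smoothly
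on~$\theta$, and
\[
  \tfrac{3\pi}2<\Im w_2\leq\tfrac{5\pi}3,\qquad
  \tfrac{7\pi}3\leq\Im w_3<\tfrac{5\pi}2,\qquad
  \tfrac{13\pi}3\leq\Im w_5 .
\]
Along the ray, $G$ increases up to~$w_1$, decreases up to~$w_2$, increases up to~$w_3$, and
so on. These turning points do not depend on~$\alpha$. At $w_3$ we have
$1-e^{-z}=e^{i\psi}$, and at~$w_2$ we have $1-e^{-z}=e^{-i\psi}$, where in each case
\[
  0<\psi\leq\tfrac\pi3,\qquad \rho=2\sin\tfrac\psi2\leq\psi\leq\tfrac\pi3\rho .
\]
Thus the points $w_3(\theta)$ form the curve~$\mathcal R$ from~\eqref{eq:ridge}. We
measure the height of this ridge by
\[
  H(\alpha,\theta)=\frac{G(w_3(\theta))}{A}=\cos\alpha\theta+\frac{T(w_3(\theta))}{A}.
\]

\begin{lemma}\label{le:T}
Let $0<\alpha\leq3/2$.
\begin{itemize}
\item[(i)] $|zJ(z)-\Li_2(e^{-z})|\leq|\alpha-1|\,\Li_3(\rho)/r$.
\item[(ii)] At $z=w_3(\theta)$ we have
$T\geq r^{\alpha-1}\rho\,\big(\sin\theta-0.014-0.165\,|\alpha-1|\big)$.
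\item[(iii)] At $z=w_2(\theta)$ we have $T<0$, provided that $\theta\geq\pi/3$.
\item[(iv)] If $r\geq28$ and $\theta\leq\pi/12$, then $G(z)>0$.
\item[(v)] If $\alpha\theta\leq\pi/2$, then $H(\alpha,\theta)>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $|1+\sigma/z|\geq1$ for all $\sigma\geq0$, we have
$|(1+\sigma/z)^{\alpha-1}-1|\leq|\alpha-1|\sigma/r$. Now~(i) follows from~\eqref{eq:J} and
\begin{equation}\label{eq:mom}
  \int_0^\infty\sigma^mL(z+\sigma)\,d\sigma=m!\,\Li_{m+2}(e^{-z}).
\end{equation}
Differentiation with respect to~$\psi$ verifies that
\begin{equation}\label{eq:Li}
  \Li_2(1-e^{\pm i\psi})=\frac{\psi^2}4\mp iP,\qquad P=\int_0^\psi\frac s2\cot\frac s2\,ds .
\end{equation}
The integrand lies between $\cos(s/2)$ and~$1$, and so $\rho\leq P\leq\psi$. We have
$T=-r^{\alpha-1}\Re(e^{-i\theta}zJ)$ and $\Li_3(\rho)\leq\zeta(3)\rho$. Therefore
\[
  \Big|r^{1-\alpha}T\mp P\sin\theta+\frac{\psi^2}4\cos\theta\Big|\leq\frac{\zeta(3)}r|\alpha-1|\rho,
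\]
with the upper sign at~$w_3$ and the lower sign at~$w_2$. At~$w_3$ we have $r>7.33$ and
\[
  \frac{\psi^2}4\cos\theta\leq\frac{\pi^2}{36}\,\frac{xe^{-x}}r\,\rho<0.014\rho,
\]
which gives~(ii). At~$w_2$ we have $r>4.7$, which gives~(iii).

In the range of~(iv), part~(i) yields $|T|\leq2re^{-0.9r}<0.01$, whereas
$A\cos\alpha\theta\geq\Gamma(\alpha)\cos(\pi/8)>0.8$. Part~(v) follows from~(ii) if
$\theta\geq\pi/12$. Otherwise $|w_3|>28$, and~(iv) applies.
\end{proof}

For fixed~$\theta$, there is no evident monotonicity of~$H$ in~$\alpha$. The following lemma,
which is the reason for a single threshold, keeps $\alpha\theta$ fixed instead.

\begin{lemma}\label{le:mono}
In the rectangle $1\leq\alpha\leq3/2$, $\pi/3\leq\theta\leq\pi/2$, we have
\[
  \frac{\partial H}{\partial\alpha}-\frac\theta\alpha\frac{\partial H}{\partial\theta}<0
  \qquad\text{and}\qquad
  A\frac{\partial H}{\partial\theta}\geq5.65\,\psi-1.79,
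\]
where $\psi$ belongs to the point $w_3(\theta)$.
\end{lemma}

\begin{proof}
Let $z=w_3(\theta)$, so that $L(z)=-i\psi$ and $7.33<r<9.07$. As $\partial T/\partial r=0$ at
this point, the dependence of~$r$ on~$\theta$ does not affect first derivatives.
By~\eqref{eq:ode},
\[
  \frac{\partial T}{\partial\theta}=r^\alpha(\psi-\alpha\Im J),\qquad
  \frac{\partial T}{\partial\alpha}=-r^\alpha\,\Re\Big(J\log r+\frac{\partial J}{\partial\alpha}\Big).
\]
Lemma~\ref{le:T}(i) and~\eqref{eq:Li} give
\[
  r|J|\leq\psi\sqrt{1+\psi^2/16}+0.083\psi\leq1.12\psi .
\]
Using $|1+\sigma/z|^{\alpha-1}\leq1+\sigma/(2r)$ and $|\log(1+\sigma/z)|\leq\sigma/r$
in~\eqref{eq:J}, we obtain from~\eqref{eq:mom} that
\[
  r\Big|\frac{\partial J}{\partial\alpha}\Big|\leq\frac{\Li_3(\rho)}r+\frac{\Li_4(\rho)}{r^2}\leq0.19\psi .
\]
By~\eqref{eq:A}, the function~$A$ is log-convex. Its logarithmic derivative therefore lies between
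$\Gamma'(1)+\zeta'(2)/\zeta(2)>-1.15$ and $\Gamma'(3/2)/\Gamma(3/2)<0.04$. So
$\ell:=\log r-A'/A$ satisfies $0<\ell<3.36$. The differential operator in the first assertion
annihilates $\cos\alpha\theta$, and hence
\begin{align*}
  A\Big(\frac{\partial H}{\partial\alpha}-\frac\theta\alpha\frac{\partial H}{\partial\theta}\Big)
  &=r^\alpha\Big(-\ell\,\Re J+\theta\,\Im J-\Re\frac{\partial J}{\partial\alpha}-\frac{\theta\psi}\alpha\Big)\\
  &\leq r^{\alpha-1}\psi\Big(1.12\sqrt{\ell^2+\theta^2}+0.19-\frac{r\theta}\alpha\Big).
\end{align*}
The positive terms in the last bracket add up to less than~$4.4$, while
$r\theta/\alpha\geq y/\alpha>4.8$. This proves the first assertion.

The function $\alpha A=\int_0^\infty s^\alpha(e^s-1)^{-1}ds$ is convex, and less than~$1.79$ at
$\alpha=1$ and at $\alpha=3/2$. Thus
\[
  A\frac{\partial H}{\partial\theta}\geq-\alpha A+r^{\alpha-1}\psi\,(r-1.12\alpha)\geq5.65\,\psi-1.79 .\qedhere
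\]
\end{proof}

For larger~$\alpha$, a direct estimate suffices.

\begin{lemma}\label{le:large}
Let $\alpha\geq3/2$ and $\theta=7\pi/(12\alpha)$. Then $G<0$ on the ray of angle~$\theta$, from
$w_2(\theta)$ onwards.
\end{lemma}

\begin{proof}
Since $G$ increases between $w_2$ and~$w_3$, we may assume that $y\geq7\pi/3$. Let $r_0$
and~$x_0$ be the values of $r$ and~$x$ at $y=7\pi/3=4\alpha\theta$, viewed as functions
of~$\alpha$. With $g=\theta/\sin\theta\geq1$, we have
\[
  r_0=4\alpha g,\qquad (\log r_0)'=\frac{\theta\cot\theta}\alpha\leq\frac1\alpha,\qquad x_0'=4g^2 .
\]
At $\alpha=3/2$ we have $r_0<7.81$, $x_0>2.667$, and $A>1.188$. So the function
$E(\alpha)=r_0^{\alpha-1}e^{-x_0}/A$ satisfies $E(3/2)<0.165$. It is decreasing, because
$A'/A\geq\log\alpha-1/\alpha-0.57$ implies
\[
  (\log E)'\leq\log(4g)+1.57-4g^2<0 .
\]
We also see that $x_0>\max(2.667,\alpha-1)$ for all $\alpha\geq 3/2$, so that $r^{\alpha-1}e^{-x}$
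decreases along the ray for $r\geq r_0$. Now insert
$|1+\sigma/z|^{\alpha-1}\leq e^{(\alpha-1)\sigma/r}\leq e^{\sigma/4}$ and
$L(x+\sigma)\leq1.08\,e^{-x-\sigma}$ into~\eqref{eq:J}. This yields
\[
  |T|/A\leq\tfrac43\cdot1.08\cdot0.165<\tfrac14<-\cos\tfrac{7\pi}{12},
\]
and the claim follows from~\eqref{eq:G}.
\end{proof}

\begin{lemma}\label{le:geom}
We have $1<\alpha_c<3/2$.
\begin{itemize}
\item[(i)] If $\alpha>\alpha_c$, then $U<0$ on a path in $Q\cap D$ that starts at $5\pi i/3$ and
eventually follows a ray of admissible angle to infinity.
\item[(ii)] If $\alpha<\alpha_c$, then $U>0$ on a compact arc in~$Q$ that joins $7\pi i/3$ to the
positive real axis.
\end{itemize}
\end{lemma}

\begin{proof}
Lemma~\ref{le:large} gives $H(3/2,7\pi/18)<0$, and so $\alpha_c<3/2$ by continuity. By
Lemma~\ref{le:T}(v), all pairs with $\alpha\leq3/2$ and $H(\alpha,\theta)\leq0$ satisfy
$\alpha\theta>\pi/2$. They thus form a compact subset of the rectangle of Lemma~\ref{le:mono}
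that does not meet the side $\alpha=1$. Hence $\alpha_c>1$, and $H(\alpha_c,\theta_c)\leq0$ for
some~$\theta_c$.

For~(ii), follow~$\mathcal R$ from $7\pi i/3$ to $w_3(\pi/12)$, and continue on a circle around
the origin to the real axis. We have $U>0$ on the first piece by the definition of~$\alpha_c$,
and on the second piece by Lemma~\ref{le:T}(iv).

The path in~(i) consists of the points $w_2(\theta')$, where $\theta'$ decreases from $\pi/2$
to a suitable angle~$\theta$, followed by the ray of angle~$\theta$ from $w_2(\theta)$ onwards.

Suppose first that $\alpha_c<\alpha\leq3/2$. The curve $\alpha\theta=\alpha_c\theta_c$ stays in
the rectangle for these~$\alpha$, and so $H(\alpha,\alpha_c\theta_c/\alpha)<0$ by
Lemma~\ref{le:mono}. Let $\theta$ minimize $H(\alpha,\cdot)$ on $[\pi/3,\pi/2]$. Then
$H(\alpha,\theta)<0$, hence $\alpha\theta>\pi/2$ and $\theta>\pi/3$. It follows that
$\partial H/\partial\theta\leq0$ there, and Lemma~\ref{le:mono} shows that $\rho\leq\psi<1/3$
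at $w_3(\theta)$. In particular $\theta\neq\pi/2$, and $\theta$ is admissible.

Let $r$ and~$\rho$ refer to $w_3=w_3(\theta)$. The points of the ray from~$w_5$ onwards have the
form $vw_3$ with $v\geq26/15$. Here $\rho^v<0.15$, so that
$\Li_3(\rho^v)\leq\Li_2(\rho^v)\leq1.1\rho^v$. Parts (i) and~(ii) of Lemma~\ref{le:T} give
\[
  |T(vw_3)|\leq1.15\,(vr)^{\alpha-1}\rho^v\leq1.15\,v^{1/2}3^{1-v}r^{\alpha-1}\rho
  <0.7\,r^{\alpha-1}\rho<T(w_3).
\]
Thus $G\leq G(w_3)<0$ from~$w_5$ onwards. By the pattern of increase and decrease, this
inequality holds from~$w_2$ onwards. For $\theta\leq\theta'\leq\pi/2$ we have
$\cos\alpha\theta'<0$, and so $G(w_2(\theta'))<0$ by Lemma~\ref{le:T}(iii).

Now suppose that $\alpha>3/2$, and take $\theta=7\pi/(12\alpha)$. The ray is covered by
Lemma~\ref{le:large}. For $\theta\leq\theta'\leq\pi/2$, put
$\alpha'=\max(3/2,\,7\pi/(12\theta'))\leq\alpha$. The inequality $G(w_2(\theta'))<0$ holds for the
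index~$\alpha'$, by Lemma~\ref{le:T}(iii) if $\alpha'=3/2$, and by Lemma~\ref{le:large}
otherwise. It persists for larger indices, since
\[
  |w_1|^{-\alpha}G(w_2)=\int_0^{|w_2|}\Big(\frac s{|w_1|}\Big)^\alpha\,\Re L(se^{i\theta'})\,\frac{ds}s
\]
decreases with~$\alpha$. Indeed, the integrand is positive for $s<|w_1|$ and negative for
$s>|w_1|$.
\end{proof}

\section{Convergence above the critical index}\label{se:conv}

We first justify the interpretation of~\eqref{eq:Cinf}. By Lemma~\ref{le:scal}(ii), the
function~$F$ decays faster than any power of $|q-\xi|$ in admissible directions. By Cauchy's
theorem, we may thus shrink the radius of~$\Delta$, or pass to another admissible angle,
without changing~\eqref{eq:Cinf}.

\begin{lemma}\label{le:pp}
Let the weights have index $\alpha>1$ and be equidistributed modulo~$k$. Then
$S(q)=\sum_{l\geq1}C_{h,k,l}(\infty)(q-\xi)^{-l}$ converges for all $q\neq\xi$. It is the only
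holomorphic function on $\mathbb C\setminus\{\xi\}$ that vanishes at infinity and for which
$S-\mathbf 1_\Delta F$ is bounded near~$\xi$.
\end{lemma}

\begin{proof}
Shrinking the radius shows that $C_{h,k,l}(\infty)=O_\varepsilon(\varepsilon^l)$ for each
$\varepsilon>0$. The integral
\[
  \frac1{2\pi i}\oint_{\partial\Delta}\frac{F(w)}{q-w}\,dw
\]
equals $S(q)$ outside~$\overline\Delta$. It equals $S(q)-F(q)$ in~$\Delta$, as we see by shrinking the
radius past~$q$. For $q\in\Delta$ close to~$\xi$, apply this with a slightly wider sector, and for
$q\notin\Delta$ with a slightly narrower one. Then $|q-w|\geq c|w-\xi|$ on the contour, so
that the integral is bounded. Uniqueness follows from Liouville's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Take the path and the angle~$\theta$ from Lemma~\ref{le:geom}(i), and fix a large~$R$, at
least as large as in Lemma~\ref{le:scal}(ii). Define a path~$\Gamma$ in the $z$-plane as
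follows. Start at $Re^{i\theta}$, and run backwards along the given path to $5\pi i/3$. Continue
along its mirror image in the imaginary axis to $Re^{i(\pi-\theta)}$, and then on the
circle $|z|=R$ to~$-R$. Proceed symmetrically in the lower half-plane, ending at~$Re^{-i\theta}$.

By~\eqref{eq:refl}, we have $U<0$ on the mirror image. On the circular arc,
\[
  U\leq o(1)-\frac{\alpha}{\alpha+1}R\cos\theta,\qquad R\to\infty .
\]
So $\Gamma$ is a compact path in~$D$, independent of~$N$, on which $U<0$.
Lemma~\ref{le:scal}(i) shows that $f_N=O(e^{-cB(N)})$ on~$\Gamma$.

Let $\partial_N\Delta$ be the part of $\partial\Delta$ where $|t|\geq R/(kN)$. Together with the
image of~$\Gamma$ under $q=\xi e^{-z/(kN)}$, it forms a closed curve that winds once
around~$\xi$ and around no other pole of~$F_N$. Hence
\begin{equation}\label{eq:trunc}
  C_{h,k,l}(N)=\frac1{2\pi i}\int_{\partial_N\Delta}F_N(q)(q-\xi)^{l-1}dq+O(e^{-cB(N)}).
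\end{equation}
Since $\alpha>1$, we have $B(x)\geq x$ for large~$x$. By Lemma~\ref{le:scal}(ii), the range
$|t|\leq N^{-1/2}$ contributes $O(e^{-c\sqrt N})$ both to~\eqref{eq:trunc} and
to~\eqref{eq:Cinf}. On the rest of $\partial\Delta$, we have $|q|\leq\exp(-N^{-1/2}\cos\theta)$.
As the weights grow at most polynomially,
\[
  \log\frac{F(q)}{F_N(q)}=O\Big(\sum_{j>N}b_j|q|^j\Big)=O(e^{-c\sqrt N})
\]
there. Since $F$ is bounded on~$\partial\Delta$, the result follows.
\end{proof}

\section{Saddle point asymptotics below the critical index}\label{se:saddle}

Let $0<\alpha<\alpha_c$. By Lemma~\ref{le:geom}(ii), each closed contour in~$D$ that winds around the origin
contains a point where $U>0$. To turn this into a lower bound for the integral, we need a contour
whose highest points are saddle points. We choose it by the minimax principle of the saddle
point method (see~\cite[Chapter~5]{deBr58}), which does not require knowing their location.
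The main concern is that the highest point might lie on the imaginary axis, among the poles
of~$f_N$. A convexity argument excludes this.

\begin{lemma}\label{le:axis}
Let $y>0$, $y\notin2\pi\mathbb Z$, and suppose that $\partial U/\partial y=0$ at~$iy$. Then either
$iy$ is a strict local minimum of~$U$ in~$Q$, or both $\partial U/\partial x$ and
$\partial^2U/\partial y^2$ are negative at~$iy$.
\end{lemma}

\begin{proof}
On the imaginary axis, $\Re L=\chi(\Im L)$, where $\chi(v)=-\log(2\cos v)$ is even and strictly
convex on $(-\pi/2,\pi/2)$. By~\eqref{eq:Phi}, $\Phi(iy)$ is an average of such values of~$L$, and
Jensen's inequality gives $\Re\Phi>\chi(\Im\Phi)$ at~$iy$. By~\eqref{eq:ode}, our assumption means
that $\Re\Phi=\Re L$ there. Hence $|\Im\Phi|<|\Im L|$. Again by~\eqref{eq:ode},
\[
  y\frac{\partial U}{\partial x}=\alpha(\Im L-\Im\Phi),\qquad
  y\frac{\partial^2U}{\partial y^2}=-\frac\alpha2\cot\frac y2=\frac\alpha2\tan(\Im L)
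\]
at~$iy$. Both numbers are non-zero and have the sign of $\Im L$. If they are positive, then $iy$
is a strict local minimum.
\end{proof}

\begin{lemma}\label{le:pass}
There are $\mu>0$, distinct points $z_1,\dots,z_s$ in the interior of~$Q$, with $s\geq1$, and a
polygonal path $\gamma$ in $Q\cap D$ from the segment $(0,2\pi i)$ to the positive real axis,
with the following properties. At each~$z_j$ we have $U=\mu$, $\Phi'=0$ and $\Phi''\neq0$. The
path passes once through each~$z_j$, on a straight segment in the direction of steepest descent. At
all other points of~$\gamma$, we have $U<\mu$.
\end{lemma}

\begin{proof}
Adjoin the point~$\infty$ to~$Q$, with $U(\infty)=0$. Then $U$ is continuous, and the sets
$\{U\leq c\}$ are compact. Since $\Im L$ is bounded, \eqref{eq:ode} shows that
\begin{equation}\label{eq:steep}
  \partial U/\partial y\to+\infty\qquad\text{as } z\to2\pi im \text{ in } Q,\quad m=1,2,\dots
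\end{equation}
So the minimum of~$U$ on $(0,2\pi i]$ is attained at an inner point~$p$ of this segment. By
Lemma~\ref{le:axis}, $p$ is a strict local minimum in~$Q$.

Let $\mu$ be the infimum of all~$c$ such that $p$ and~$\infty$ lie in the same component of
$\{U\leq c\}$. Such a component meets the arc of Lemma~\ref{le:geom}(ii), and so $\mu>0$.
A decreasing intersection of compact connected sets is connected. Hence $p$ and~$\infty$ lie in
the same component~$\mathcal K$ of $\{U\leq\mu\}$. As $\mathcal K$ has no isolated points, it
contains no strict local minimum of height~$\mu$. In particular, $U(p)<\mu$.

We call the components of $\{U<\mu\}$ \emph{valleys}. They are relatively open and path connected. By the minimality
of~$\mu$, the points $p$ and~$\infty$ lie in different valleys. A \emph{pass} is an interior point
of~$Q$ with $U=\mu$ and $\Phi'=0$. At a pass, \eqref{eq:ode} gives
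$z\Phi''=-\alpha/(e^z-1)\neq0$. Near it, $\{U<\mu\}$ therefore consists of two opposite sectors, and
$\{U\leq\mu\}$ is their closure. We say that the pass joins the valleys containing these sectors.

Let $w\in\mathcal K$ not be a pass. We claim that $w$ has a neighborhood~$V$ in~$Q$ that meets only
one valley, and such that $V\cap\{U\leq\mu\}$ lies in the closure of this valley. This is clear
if $U(w)<\mu$. If $U(w)=\mu$, there is a direction parallel to one of the axes that does not
lead out of~$Q$ at~$w$, and in which $U$ strictly decreases throughout a neighborhood of~$w$.
In the interior, this holds because $\Phi'(w)\neq0$. On the real axis we have $\Phi'<0$, since
$L$ is decreasing there. On the imaginary axis, use~\eqref{eq:steep} and Lemma~\ref{le:axis}.
We can thus take for~$V$ a small rectangle whose far side, in this direction, lies in
$\{U<\mu\}$. Every point of $V\cap\{U\leq\mu\}$ is joined to that side by a descending segment,
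which proves the claim.

Now consider all valleys that can be reached from the valley of~$p$ through finitely many
passes. By the two local descriptions, the union of their closures meets~$\mathcal K$ in a set
that is both open and closed in~$\mathcal K$. So this union contains~$\mathcal K$, and the valley
of~$\infty$ can be reached. The passes $z_1,\dots,z_s$ of a shortest chain are distinct. Cross
each of them on a short segment in the direction of steepest descent, and connect these segments
within the valleys. The last valley contains all large points of~$Q$, so that we can end on the
real axis. A small perturbation keeps the path off the imaginary axis, except at~$p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
The path~$\gamma$ and its reflections in the two axes form a closed contour in~$D$ that winds
once around the origin. Put $d=2s$ and $z_{s+j}=\bar z_j$. By~\eqref{eq:refl}, we have $U<\mu$ on
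this contour, except at $z_1,\dots,z_d$. The substitution $q=\xi e^{-z/(kN)}$ in Cauchy's formula
gives
\[
  C_{h,k,m}(N)=\Big(\frac{-\xi}{kN}\Big)^mI_m,\qquad
  I_m=\frac1{2\pi i}\oint f_N(z)z^{m-1}\big(1+O(1/N)\big)dz .
\]
Let $\lambda=B(N)/k$. By Lemma~\ref{le:scal}(i), the holomorphic functions
$\phi_N=\lambda^{-1}\log f_N$ converge to~$\Phi$ near~$z_j$, together with their derivatives. By
Hurwitz's theorem, $\phi_N'$ has a simple zero $z_{j,N}\to z_j$. Translate a short fixed
segment of the contour around~$z_j$ by $z_{j,N}-z_j$, and reconnect its ends. Away from these
segments, the integrand is $O(e^{(\mu-\eta)\lambda})$ for some $\eta>0$.

On the $j$th segment, write $z=z_{j,N}+\omega_ju$, with $u$ real, $|\omega_j|=1$ and
$\omega_j^2\Phi''(z_j)<0$. Then
\[
  \phi_N(z)-\phi_N(z_{j,N})=\tfrac12\big(\omega_j^2\Phi''(z_j)+o(1)\big)u^2+O(|u|^3),
\]
uniformly in~$N$. If the segment is short enough, the real part is at most $-cu^2$. Rescale~$u$
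by $\lambda^{-1/2}$ and apply dominated convergence. For each fixed~$m$, we obtain
\begin{equation}\label{eq:vander}
  I_m=\sum_{j=1}^da_{j,N}\big(z_j^{m-1}+o(1)\big)+O(e^{(\mu-\eta)\lambda}),
\end{equation}
where the numbers
\[
  a_{j,N}=\frac{\omega_j\exp(\lambda\phi_N(z_{j,N}))}{i\sqrt{2\pi\lambda|\Phi''(z_j)|}}
\]
do not depend on~$m$ and satisfy $|a_{j,N}|=e^{(\mu+o(1))\lambda}$. The~$z_j$ are distinct and
non-zero, so that the matrix $(z_j^{m-1})$, with $1\leq j\leq d$ and $l\leq m<l+d$, is invertible.
Thus~\eqref{eq:vander} implies $\max_{l\leq m<l+d}|I_m|=e^{(\mu+o(1))\lambda}$. Since
$\log N=o(\lambda)$, the proof is complete.
\end{proof}

\section{Plane partitions}\label{se:plane}

The weights $b_j=j$ have index~$2$ and are equidistributed modulo every~$k$. We use the
admissible angle $\theta=\pi/3$.

\begin{proof}[Proof of Theorem~\ref{thm:plane}(i)]
The exponent of $(1-q^j)^{-1}$ in~$M_N$ is $\min(j,2N-j)$ for $j<2N$. So
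Lemma~\ref{le:scal}(ii) applies to~$M_N$. The proof of Lemma~\ref{le:scal}(i), with the limit
measure $\min(u,2-u)\,du$ on $(0,2)$, shows that
\[
  \frac k{N^2}\log\big|M_N(\xi e^{-z/(kN)})\big|\to
  \tilde U(z):=-\int_0^2\min(u,2-u)\log|1-e^{-zu}|\,du,
\]
locally uniformly in $\tilde D=\mathbb C\setminus(\{0\}\cup\{iy:|y|\geq\pi\})$. There are no
poles in~$\tilde D$. We have $\tilde U(-\bar z)=\tilde U(z)-x$, and for $x\geq0$, termwise integration gives
\[
  \tilde U(z)=\Re\,\frac{\zeta(3)-2\Li_3(e^{-z})+\Li_3(e^{-2z})}{z^2}.
\]
On the segment $y=\pi$, $0\leq x\leq\pi/\sqrt3$, the numerator is real and positive, and
$\Re z^{-2}<0$. On the ray of angle $\pi/3$ beyond this segment, we have $\rho=e^{-x}<0.17$,
and hence
\[
  r^2\tilde U(z)\leq\zeta(3)\big(-\tfrac12+2\rho+\rho^2\big)<0 .
\]
By continuity, we may lower the segment slightly, so that it lies in~$\tilde D$. This gives a
path with the properties used in Section~\ref{se:conv}. The proof given there now applies to~$M_N$, with
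$\tilde U$ and~$\tilde D$ in place of $U$ and~$D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}(ii)]
Let $0\leq n\leq N$. Then $q^{-n-1}$ is bounded when $t=O(1/N)$. As in~\eqref{eq:trunc}, we find
\[
  W_k(N,n)-W_k(\infty,n)=-\sum_\xi\frac1{2\pi i}\int_{\partial_N\Delta}\big(M_N(q)-M(q)\big)q^{-n-1}dq+o(1).
\]
For $|t|\leq N^{-1/2}$, the integrand is $O(e^{-cN+\sqrt N})$ by Lemma~\ref{le:scal}(ii). For the
remaining part, note that
\begin{equation}\label{eq:logM}
  \log M(q)=\sum_{m\geq1}\frac{q^m}{m(1-q^m)^2},\qquad
  \log M_N(q)=\sum_{m\geq1}\frac{q^m(1-q^{mN})^2}{m(1-q^m)^2},
\end{equation}
and that the $m$th term of the first series has modulus at most $m^{-3}(\Re t)^{-2}$. Thus
$\log(M_N/M)=O(|q|^N|t|^{-2})=o(1)$ for $|t|\geq N^{-1/2}$, and the integrand is
$O(|M(q)|\,|t|^{-2})$. This is bounded on~$\partial\Delta$, which proves~\eqref{eq:waves}.

For~\eqref{eq:HR}, put $a=\zeta(3)/(K+1)^3$ and $\delta=(2a/n)^{1/3}$, and express $\pl(n)$ by
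Cauchy's integral over $|q|=e^{-\delta}$. For each~$\xi$ of order at most~$K$, deform
$\partial\Delta$ into the triangle with vertices $t=0$ and $t=\delta(1\pm i\sqrt3)$. The slanted
sides contribute $O(e^{n\delta})$. The vertical side is an arc of our circle, traversed
clockwise. So $\pl(n)-\sum_{k\leq K}W_k(\infty,n)$ equals the integral over the complement
of these arcs, up to $O(e^{n\delta})$.

Let $q$ lie in this complement, let $\eta>0$, and choose $m_0$ with $\sum_{m>m_0}m^{-3}<\eta$. The
terms of $\log M$ with $m>m_0$ add up to at most $\eta\delta^{-2}$ in modulus. If the angular
distance from~$q$ to every root of unity of order at most~$m_0$ is at least~$\delta^{1/2}$, then
the other terms are $O(1/\delta)$. Otherwise $q=\xi e^{-t}$, with $\xi$ of order $k\leq m_0$ and
$|\Im t|<\delta^{1/2}$, and the other terms add up to
\[
  t^{-2}\sum_{m\leq m_0,\ k\mid m}m^{-3}+O(1).
\]
If $k\leq K$, then $|\Im t|\geq\sqrt3\,\delta$, and so $\Re t^{-2}<0$. If $k>K$, then the main
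term has modulus at most $a\delta^{-2}$. In all cases, $\log|M(q)|\leq(a+2\eta)\delta^{-2}$ for
large~$n$. Since $a\delta^{-2}+n\delta=\kappa n^{2/3}/(K+1)$ and $\eta$ is arbitrary,
we obtain~\eqref{eq:HR}.
\end{proof}

\section{conclusion}

Theorem~\ref{thm:main} does not cover the index $\alpha=\alpha_c$. There the lowest point of the
ridge has height zero, and we expect the outcome to depend on the slowly varying factor
$B(x)/x^\alpha$. We also expect that $d=2$ suffices in part~(ii). Asymptotics of individual
coefficients below the threshold, as in~\cite{DrGe14,oS20}, would require stronger assumptions on
the weights, because the phases of the numbers $a_{j,N}$ are not determined by the index.

Like Rademacher's conjecture, our convergence results concern one root of unity at a time. We do
not assert that the sum of the principal parts from Lemma~\ref{le:pp} over all roots of unity
converges. For plane partitions, deciding this calls for estimates of $W_k(\infty,n)$ as
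$k\to\infty$. It would also be interesting to treat plane partitions with at most $N'$ rows and
$N$ columns. The case $N'=1$ is Rademacher's, and $N'=N$ is Theorem~\ref{thm:plane}, which
suggests a second threshold in the ratio $N'/N$.

\begin{thebibliography}{99}

\bibitem{Al98}
{\sc G.~Almkvist}, {\em Asymptotic formulas and generalized Dedekind sums},
Experiment. Math., 7 (1998), pp.~343--359.

\bibitem{An76}
{\sc G.~E. Andrews}, {\em The Theory of Partitions}, Addison-Wesley, Reading, 1976.

\bibitem{BGT87}
{\sc N.~H. Bingham, C.~M. Goldie, and J.~L. Teugels}, {\em Regular Variation},
Cambridge University Press, Cambridge, 1987.

\bibitem{deBr58}
{\sc N.~G. de~Bruijn}, {\em Asymptotic Methods in Analysis}, North-Holland, Amsterdam, 1958.

\bibitem{DrGe14}
{\sc M.~Drmota and S.~Gerhold}, {\em Disproof of a conjecture by Rademacher on partial
fractions}, Proc. Amer. Math. Soc. Ser. B, 1 (2014), pp.~121--134.

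\bibitem{GoPr13}
{\sc S.~Govindarajan and N.~S. Prabhakar}, {\em A superasymptotic formula for the number of
plane partitions}, arXiv:1311.7227.

\bibitem{oS16}
{\sc C.~O'Sullivan}, {\em Asymptotics for the partial fractions of the restricted partition
generating function I, II}, arXiv:1507.07975 and arXiv:1507.07977.

\bibitem{oS18}
{\sc C.~O'Sullivan}, {\em Partitions and Sylvester waves}, arXiv:1702.03611.

\bibitem{oS20}
{\sc C.~O'Sullivan}, {\em Rademacher's conjecture and expansions at roots of unity of products
generating restricted partitions}, arXiv:2001.08115.

\bibitem{Ra73}
{\sc H.~Rademacher}, {\em Topics in Analytic Number Theory}, Springer, New York, 1973.

\bibitem{SiZe13}
{\sc A.~V. Sills and D.~Zeilberger}, {\em Rademacher's infinite partial fraction conjecture is
(almost certainly) false}, J. Difference Equ. Appl., 19 (2013), pp.~680--689.

\bibitem{Sz51}
{\sc G.~Szekeres}, {\em An asymptotic formula in the theory of partitions},
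Quart. J. Math. Oxford Ser. (2), 2 (1951), pp.~85--108.

\bibitem{Wr31}
{\sc E.~M. Wright}, {\em Asymptotic partition formulae I. Plane partitions},
Quart. J. Math. Oxford Ser., 2 (1931), pp.~177--189.

\end{thebibliography}

\end{document}
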